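\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools,esint}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Tr}{\mathscr{T}}
\newcommand{\Is}{\mathscr{I}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\body}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thm]{Definition}

\begin{document}
\title[Matrix-weighted bounds for rough singular integrals]{Optimal exponents in matrix-weighted bounds for rough singular integrals}
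\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Plinio, Hyt\"onen and Li bounded maximally truncated rough homogeneous singular integrals on matrix-weighted $L^2$ by $[W]_{A_2}^{5/2}$ and left open whether this power is optimal. We show that the optimal power is $3/2$, the same as for the Hilbert transform, up to a logarithmic factor. For their larger class of bounded kernels with Fourier decay we prove the bound $[W]_{A_p}^{p/(p-1)}$, and show that it is sharp for every $1<p<\infty$ and every matrix size. The proofs rest on a form of convex body domination for multi-scale operators that records how many scales act at each point.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\begingroup\hypersetup{linkcolor=black}
\tableofcontents
\endgroup

\section{Introduction}
Quantitative weighted inequalities are now usually proved by comparing an operator with a sum of averages over a sparse family of cubes. For matrix weights the averages are taken to be convex sets. This version of the method is due to Nazarov et al.\ \cite{NPTV}, and it bounds Calder\'on--Zygmund operators on $L^2(W)$ by $[W]_{A_2}^{3/2}$. Domelevo et al.\ \cite{DPTV} proved that the power $3/2$ cannot be lowered for the Hilbert transform. For the corresponding questions on $L^p(W)$, see \cite{CIM,JQWX}.

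Less is known for kernels without smoothness, such as $\Omega(z/|z|)|z|^{-d}$ with $\Omega$ bounded and of mean zero. With scalar weights, Hyt\"onen et al.\ \cite{HRT} obtained the bound $[w]_{A_2}^2$, and Conde-Alonso et al.\ \cite{CCDO} the bound $[w]_{A_p}^{p'}$ for $p\geq2$; see also \cite{Wu} for maximal truncations. Di Plinio et al.\ \cite{DHL} studied the maximal truncations of a wider class of bounded kernels with Fourier decay, which goes back to \cite{DR}. They proved convex body domination and the scalar bound $[w]_{A_p}^{2\max\{1,1/(p-1)\}}$ for this class. For homogeneous kernels they deduced the matrix bound $[W]_{A_2}^{5/2}$, and they raised the question of whether $5/2$ is optimal. Further matrix estimates are in \cite{MR}, and sparse bounds are now known to imply convex body bounds in general \cite{LL}. To our knowledge, however, the power $5/2$ has not been improved.

In this paper we answer that question. Our starting point is the argument of Laukkarinen \cite{Lau}, which builds on \cite{Hyt} and treats the multi-scale operators of Beltran et al.\ \cite{BRS}. At each stopping cube one passes to the coordinates given by a John ellipsoid, decomposes all coordinates with one common exceptional set, and applies a scalar estimate. We add two observations. First, the bad parts should not be summed over the scales at once: the number of scales at which they act on a point is exponentially integrable, and this can be used in the weighted estimate. Second, the stopping rule controls all directions simultaneously. A single coordinate can therefore be followed through many later stopping cubes, and for homogeneous kernels the gains from these cubes multiply.

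The paper is organized as follows. Section 2 contains the stopping construction, and Section 3 the class of operators and the exact statements. In Section 4, we collect the estimates that come from single scales, and in Section 5 we prove the domination of the full sum. In Section 6, we deduce that the maximal truncation of every operator in the class has norm at most
\[
 C\,[W]_{A_p}^{p'}\qquad\text{on }L^p(W),\quad 1<p<\infty .
\]
For $p\ne2$ this improves on \cite{DHL} already for scalar weights. In Section 7, we prove the bound
\[
 C\,[W]_{A_2}^{3/2}\log^{5/2}\big(e+[W]_{A_2}\big)\qquad\text{on }L^2(W)
\]
for homogeneous kernels. In Section 8, we show that neither of the powers $p'$ and $3/2$ can be lowered. We do not know whether the logarithm can be removed, and for homogeneous kernels we do not determine the optimal power when $p\neq2$.

\section{Convex bodies and stopping cubes}
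Let $\D$ be a dyadic lattice in $\R^d$ in the sense of \cite{LN}, so that every compact set lies in one of its cubes. Its generation $\D_j$ consists of cubes of side length $2^j$; the results of this section also hold for side lengths $3\cdot2^j$. We write $\av h_Q$ for the average over $Q$ and $\E_jh\coloneqq\sum_{Q\in\D_j}\av h_Q\one_Q$. Constants may depend on $d$, $n$, $p$ and the parameter $\alpha$ of Section 3. The symbol $Q^*$ stands either for $3Q$ throughout or for $Q$ throughout. The second choice is used only in the proof of Proposition \ref{heavy}.

\begin{dfntn}
The convex body of $\vec f\in L^1(Q;\R^n)$ is
\[
 \body{\vec f}_Q\coloneqq\{\av{\phi\vec f}_Q : \|\phi\|_\infty\le1\}.
\]
We call $\vec f$ non-degenerate on $Q$ if its components are linearly independent in $L^1(Q)$. We also set
\[
 \Lambda_Q(\vec f,\vec g)\coloneqq|Q|\fint_{Q^*}\fint_Q|\vec f(x)\cdot\vec g(y)|\dd y\dd x .
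\]
\end{dfntn}
\noindent The support function of $\body{\vec f}_Q$ is $v\mapsto\av{|v\cdot\vec f|}_Q$. The form $\Lambda_Q$ is comparable to the Minkowski product $|Q|\body{\vec f}_{Q^*}\cdot\body{\vec g}_Q$ used in \cite{Hyt,Lau}. We need a two-sided version of the choice of coordinates made there.

\begin{lem}\label{coord}
Let $\vec f$ be non-degenerate on $Q^*$ and $\vec g$ on $Q$. There are dual bases $(v_i)$, $(v_i')$ of $\R^n$ such that $f_i\coloneqq v_i\cdot\vec f$ and $g_i\coloneqq v_i'\cdot\vec g$ satisfy, for all $c\in\R^n$,
\begin{equation}\label{uncond}
 \sum_i|c_i|\av{|f_i|}_{Q^*}\le n\Big\langle\Big|\sum_ic_if_i\Big|\Big\rangle_{Q^*},\qquad
 \sum_i|c_i|\av{|g_i|}_{Q}\le n\Big\langle\Big|\sum_ic_ig_i\Big|\Big\rangle_{Q}.
\end{equation}
Consequently, for every scalar function $N\ge0$,
\begin{equation}\label{back}
\begin{split}
 |Q|\sum_i\av{N|f_i|}_{Q^*}\av{|g_i|}_Q&\le n\Lambda_Q(N\vec f,\vec g),\\
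 |Q|\sum_i\av{|f_i|}_{Q^*}\av{N|g_i|}_Q&\le n\Lambda_Q(\vec f,N\vec g).
\end{split}
\end{equation}
\end{lem}
\begin{proof}
John's theorem gives positive definite matrices $A_1,A_2$ with
\[
 |A_1v|\le\av{|v\cdot\vec f|}_{Q^*}\le\sqrt n|A_1v|,\qquad |A_2v|\le\av{|v\cdot\vec g|}_{Q}\le\sqrt n|A_2v| .
\]
Let $(e_i)$ be an orthonormal eigenbasis of $A_1A_2^2A_1$, and put $v_i=A_1^{-1}e_i$ and $v_i'=A_1e_i$. Each of the systems $(A_1v_i)$ and $(A_2v_i')$ is orthogonal, so \eqref{uncond} follows from the Cauchy--Schwarz inequality. Since $\vec f(x)\cdot\vec g(y)=\sum_if_i(x)g_i(y)$, the choices $c_i=f_i(x)$ and $c_i=g_i(y)$ give \eqref{back}.
\end{proof}

Fix finitely many disjoint top cubes in $\D$, and assume that $\vec f$ and $\vec g$ are non-degenerate on all their dyadic subcubes. The top cubes are the first stopping cubes. Given a stopping cube $S$, take the coordinates of Lemma \ref{coord} for $S$ and put
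\[
 F_S\coloneqq\sum_i\frac{|f_i|}{\av{|f_i|}_{S^*}},\qquad G_S\coloneqq\sum_i\frac{|g_i|}{\av{|g_i|}_{S}} .
\]
By \eqref{uncond}, these two functions control every direction $v\in\R^n$:
\begin{equation}\label{alldir}
 |v\cdot\vec f|\le n\av{|v\cdot\vec f|}_{S^*}F_S,\qquad |v\cdot\vec g|\le n\av{|v\cdot\vec g|}_{S}\,G_S .
\end{equation}
The stopping children of $S$ are the maximal dyadic $P\subset S$ with $\av{F_S}_{P^*}>C_0$ or $\av{G_S}_P>C_0$. By the weak type of the maximal operator, we can fix $C_0>n$ so that they cover at most half of $S$. Iterating, we obtain a family $\Ss$ with
\begin{equation}\label{sparse}
 \sum_{S\in\Ss,\,S\subset Q}|S|\le2|Q|,\qquad Q\in\D .
\end{equation}
The tree $\Tr(S)$ consists of the dyadic subcubes of $S$ that lie in no stopping child of $S$. The trees partition the dyadic subcubes of the top cubes. We have
\begin{equation}\label{tree}
 \av{F_S}_{R^*}\le C_0,\qquad\av{G_S}_R\le C_0,\qquad R\in\Tr(S),
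\end{equation}
and the same bounds with $2^dC_0$ hold for the stopping children of $S$.

Next, fix an integer $t\ge1$ and a height $\lambda\ge\lambda_*\coloneqq3^dC_0$. Let $\Is_S$ consist of the maximal cubes among the dyadic $I\subset S^*$ with $\ell(I)\le\ell(S)$ and $\av{F_S}_I>\lambda$. For $R\in\Tr(S)$ define
\[
 E_R=E_R(\lambda)\coloneqq\bigcup\{I\in\Is_S: I\subset R^*,\ \ell(I)\ge2^{-t}\ell(R)\},\qquad N_S\coloneqq\sum_{R\in\Tr(S)}\one_{E_R}.
\]
We define $\Is_S'$, $E_R'$ and $N'_S$ in the same way from $G_S$, with $S$ and $R$ in place of $S^*$ and $R^*$. The next lemma holds for them too.

\begin{lem}\label{exc}
Let $S\in\Ss$.
\begin{enumerate}
\item If $I\in\Is_S$ meets $R^*$ and $R\in\Tr(S)$, then $\ell(I)<\ell(R)$ and $I\subset R^*$.
\item We have $N_S\le3^dt$ and $|\{N_S\neq0\}|\le n\lambda^{-1}|S^*|$.
\item For every $Q\in\D$ we have $\sum_{R\subset Q}|E_R|\lesssim t\lambda^{-1}|Q|$.
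\end{enumerate}
\end{lem}
\begin{proof}
If $\ell(I)\ge\ell(R)$, then $I\subset\widehat R^*$ for the ancestor $\widehat R\in\Tr(S)$ of $R$ with side length $\ell(I)$. Then \eqref{tree} gives $\av{F_S}_I\le\lambda_*$, which is impossible. This proves (1). Hence each $I\in\Is_S$ is used by at most $3^dt$ cubes $R\in\Tr(S)$, and (2) follows because $\av{F_S}_{S^*}=n$. For $Q\in\Tr(S)$ we also get
\[
 \sum_{R\in\Tr(S),\,R\subset Q}|E_R|\le\frac{3^dt}\lambda\int_{Q^*}F_S\lesssim\frac t\lambda|Q| .
\]
Apply this to each stopping cube inside $Q$ as well, and sum by \eqref{sparse}.
\end{proof}

\begin{dfntn}
A family of functions $N_Q\ge0$, $Q\in\D$, with $N_Q$ supported in $Q^*$, is $\kappa$-admissible if
\[
 \fint_{Q^*}\exp\Big(\kappa\sum_{\ell(R)\le\ell(Q)}N_R\Big)\le2\qquad\text{for all }Q\in\D .
\]
A family of sets is $\kappa$-admissible if its indicators are. Members that have not been specified are zero.
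\end{dfntn}

The following is a discrete form of Khas'minskii's lemma \cite{Kha}, combined with the usual separation of scales.

\begin{lem}\label{khas}
For $R\in\D$, let $A_R\subset R^*$ be a union of dyadic cubes of side length $2^{-t}\ell(R)$. Suppose that $\sum_{R\subset Q}|A_R|\le\Theta|Q|$ for all $Q\in\D$. Then $(A_R)$ is $\kappa$-admissible with
\[
 \kappa=\frac1{3^dt}\log\Big(1+\frac1{2\Theta}\Big).
\]
In particular, $(S^*)_{S\in\Ss}$ is $\kappa$-admissible with $\kappa\eqsim1$.
\end{lem}
\begin{proof}
The function $h_j\coloneqq\sum_{R\in\D_j}\one_{A_R}\le3^d$ is constant on the cubes of $\D_{j-t}$, and $\E_k\sum_{j\le k}h_j\le3^d\Theta$. Convexity gives $e^{\kappa th_j}\le1+qh_j$ with $q=(2\cdot3^d\Theta)^{-1}$. Restrict $j\le k$ to one residue class modulo $t$ and expand the product of these factors. If $j_1>\dots>j_\nu$ are in this class, then $h_{j_1}\cdots h_{j_{\nu-1}}$ is constant on the cubes of $\D_{j_{\nu-1}-t}$, and $j_\nu\le j_{\nu-1}-t$. We can thus sum successively over $j_\nu,\dots,j_1$, which yields
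\[
 \E_k\prod_j(1+qh_j)\le\sum_{\nu\ge0}(3^d\Theta q)^\nu=2 .
\]
H\"older's inequality over the $t$ classes proves the first claim. The second is the case $t=1$, by \eqref{sparse}.
\end{proof}

\section{The operators and the main results}
We write $\Delta_zh(x)=h(x+z)-h(x)$. All scalars are real; the complex case follows by splitting the kernels and doubling $n$.

\begin{dfntn}\label{roughdef}
Let $0<\alpha\le1$. A family $T=(T_j)_{j\in\Z}$ of operators $T_jf(y)=\int K_j(y,x)f(x)\dd x$ is a rough multi-scale operator if
\begin{gather}
 |K_j(y,x)|\le2^{-jd}\one_{\{|x-y|_\infty\le2^j\}},\tag{K1}\label{K1}\\
 T_j1=T_j^*1=0,\tag{K2}\label{K2}\\
 \|\Delta_zT_j\|_{L^2\to L^2}+\|\Delta_zT_j^*\|_{L^2\to L^2}\le(2^{-j}|z|)^\alpha,\qquad z\in\R^d.\tag{K3}\label{K3}
\end{gather}
\end{dfntn}
\noindent Condition \eqref{K3} is the regularity assumption of \cite{BRS,Lau} on $L^2$. By Plancherel's theorem the definition covers, up to a constant factor, the convolution kernels of \cite{DHL}, which satisfy
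\begin{equation}\label{DHLclass}
\begin{gathered}
 \operatorname{supp}K_j\subset\{2^{j-4}<|z|_\infty<2^{j-2}\},\qquad\|K_j\|_\infty\le2^{-jd},\\
 |\widehat{K_j}(\xi)|\le\min\{|2^j\xi|^\alpha,|2^j\xi|^{-\alpha}\}.
\end{gathered}
\end{equation}
Now let $d\geq2$, let $\Omega$ have mean zero on $S^{d-1}$ with $\|\Omega\|_\infty\le1$, and let $\varphi\in C_c^\infty(\frac14,1)$ satisfy $\sum_j\varphi(2^{-j}r)=1$ for $r>0$. The kernels
\begin{equation}\label{homker}
 K_j(z)=\Omega(z/|z|)|z|^{-d}\varphi(2^{-j}|z|)
\end{equation}
satisfy $|\widehat{K_j}(\xi)|\lesssim|2^j\xi|^{-\alpha}$ for some $\alpha>0$ by \cite{DR}, so they are covered as well.

A matrix weight is a locally integrable function $W\colon\R^d\to\R^{n\times n}$ with positive definite values. We set $\|\vec f\|_{L^p(W)}=\|W^{1/p}\vec f\|_{p}$ and, following \cite{Rou},
\[
 [W]_{A_p}\coloneqq\sup_Q\fint_Q\Big(\fint_Q|W^{1/p}(y)W^{-1/p}(x)|_{op}^{p'}\dd x\Big)^{p/p'}\dd y\ge1 .
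\]
Operators act componentwise. We denote by $\|T\|_{p,W}$ the best constant in
\[
 \Big\|\sup_{j_1\le j_2}\Big|W^{1/p}\sum_{j=j_1}^{j_2}T_j\vec f\,\Big|\Big\|_{p}\le\|T\|_{p,W}\|\vec f\|_{L^p(W)} .
\]

\begin{thm}\label{general}
Let $1<p<\infty$ and $d,n\ge1$. Every rough multi-scale operator satisfies
\[
 \|T\|_{p,W}\lesssim[W]_{A_p}^{p'} .
\]
Conversely, there is a family of smooth kernels satisfying \eqref{DHLclass} with $\alpha=\frac14$ such that $\|T\|_{p,w}\gtrsim[w]_{A_p}^{p'}$ for some scalar weights $w$ of arbitrarily large characteristic.
\end{thm}

\begin{thm}\label{homog}
Let $d\ge2$, and let $\Omega\in L^\infty(S^{d-1})$ have mean zero. The operator
\[
 T_{\Omega,\star}^W\vec f(y)\coloneqq\sup_{0<r_1<r_2}\Big|W^{1/2}(y)\int_{r_1<|z|<r_2}\frac{\Omega(z/|z|)}{|z|^d}\vec f(y-z)\dd z\Big|
\]
satisfies
\[
 \|T_{\Omega,\star}^W\vec f\|_2\lesssim\|\Omega\|_\infty[W]_{A_2}^{3/2}\log^{5/2}\big(e+[W]_{A_2}\big)\|\vec f\|_{L^2(W)} .
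\]
If $n\ge2$, the power $3/2$ cannot be replaced by a smaller one.
\end{thm}

Both upper bounds are proved by splitting the operator into pieces of finite resolution.

\begin{dfntn}
A family $U=(U_j)_{j\in\Z}$ is a block of depth $t\geq 1$ if
\[
 U_j=\E_{j-t}U_j\E_{j-t},\qquad U_j1=U_j^*1=0,
\]
and the kernel of $U_j$ is bounded by $2^{-jd}$ and supported in $\bigcup_{R\in\D_j}R\times3R$. We write $\theta(U)\coloneqq\sup_j\|U_j\|_{L^2\to L^2}\le3^d$.
\end{dfntn}

As in \cite{HRT}, we let the depths grow geometrically. Put $U^1_j=\E_{j-1}T_j\E_{j-1}$ and
\begin{equation}\label{blocks}
 U_j^t\coloneqq\E_{j-t}T_j\E_{j-t}-\E_{j-t/2}T_j\E_{j-t/2},\qquad t=2,4,8,\dots
\end{equation}
Each $\frac12U^t$ is a block of depth $t$. Since $\|h-\E_kh\|_2\lesssim\sup_{|z|_\infty\le2^k}\|\Delta_zh\|_2$, condition \eqref{K3} gives
\begin{equation}\label{decay}
 \theta(U^t)\lesssim2^{-\alpha t/2},\qquad T_j=\sum_tU_j^t,\qquad\|T\|_{p,W}\le\sum_t\|U^t\|_{p,W}.
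\end{equation}

We now linearize. In estimating $\|U\|_{p,W}$, Fatou's lemma lets us assume that only finitely many $U_j$ are non-zero and that $\vec f$ is bounded with compact support. Choose $Q_0\in\D$ larger than all the scales involved and containing the supports of $\vec f$ and all $U_j\vec f$. Let $J(y)$ be a measurably chosen interval of integers. For $R\in\D_j$ put
\begin{equation}\label{form}
 \Bf_R(\vec f,\vec g)\coloneqq\int_R\one_{\{j\in J(y)\}}U_j\vec f(y)\cdot\vec g(y)\dd y,\qquad\Bf\coloneqq\sum_{R\subset Q_0}\Bf_R .
\end{equation}
By duality it suffices to bound $\Bf(\vec f,\vec g)$, uniformly in $J$, for bounded functions supported in $3Q_0$ with
\begin{equation}\label{normal}
 \|W^{1/p}\vec f\|_p=\|W^{-1/p}\vec g\|_{p'}=1 .
\end{equation}
We may assume that both are non-degenerate on all dyadic cubes in $3Q_0$. Indeed, add $\varepsilon\one_{3Q_0}(1,x_1,\dots,x_1^{n-1})$ to them. Each Gram determinant is then a non-zero polynomial in $\varepsilon$, so only countably many $\varepsilon$ have to be avoided as $\varepsilon\to0$. Unless stated otherwise, $\Ss$ is built from the single top cube $Q_0$. Note that $\Bf_R(\vec f,\vec g)=\sum_i\Bf_R(f_i,g_i)$ in the coordinates of any stopping cube.

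\section{Estimates from single scales}
We start with the unweighted bounds for a block.

\begin{lem}\label{L2}
Let $U$ be a block of depth $t$. Write $\theta=\theta(U)$ and $U_\star h=\sup_{j_1\le j_2}|\sum_{j=j_1}^{j_2}U_jh|$. Then
\begin{gather}
 \sum_j\sum_{R\in\D_j}|R|\sup_R|U_jh|^2\lesssim t^2\|h\|_2^2,\qquad\sum_j\|U_jh\|_2^2\lesssim t^2\theta\|h\|_2^2,\label{square}\\
 \|U_\star h\|_2\lesssim t^2\theta^{1/3}\|h\|_2 .\label{maxL2}
\end{gather}
\end{lem}
\begin{proof}
Let $\Db_k=\E_{k-1}-\E_k$. Put $\gamma_l=0$ for $l\le-t$ and $\gamma_l=\min\{1,2^{-l/2}\}$ otherwise. We claim that
\begin{equation}\label{haar}
 \sum_{R\in\D_j}|R|\sup_R|U_j\Db_kh|^2\lesssim\gamma_{k-j}^2\|\Db_kh\|_2^2 .
\end{equation}
For $k\le j-t$ the left side vanishes. In general $\sup_R|U_j\Db_kh|\lesssim\av{|\Db_kh|}_{3R}$, which suffices for $k\le j$. Let $k>j$. Since $U_j1=0$, a cube $R$ contributes only if $3R$ meets two cubes of $\D_{k-1}$. These cubes $3R$ cover a fraction $O(2^{j-k})$ of each cube of $\D_{k-1}$, and $\Db_kh$ is constant on the latter. This proves \eqref{haar}.

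Young's inequality on $\Z$ now gives the first bound in \eqref{square}. It also gives the second, since $\|U_j\Db_k\|\lesssim(\theta\gamma_{k-j})^{1/2}$. The adjoints form a block too, and therefore
\[
 \|\Db_{j+l}U_j\Db_{j+l'}\|_{L^2\to L^2}\lesssim(\theta\gamma_l\gamma_{l'})^{1/3}.
\]
For fixed $l,l'$ the functions $\Db_{j+l}U_j\Db_{j+l'}h$ are martingale differences. Doob's inequality, followed by summation over $l$ and $l'$, proves \eqref{maxL2}.
\end{proof}

Homogeneous kernels satisfy a further single scale estimate. By a slab of width $r$ we mean the closed $r$-neighbourhood of an affine hyperplane. For the kernels \eqref{homker} and $t\ge2$ we write
\begin{equation}\label{Vdef}
 V_j\coloneqq U_j^t-\E_jU_j^t,\qquad\tau\coloneqq\lfloor t/(8d)\rfloor .
\end{equation}

\begin{prop}\label{slab}
Let $t$ be larger than a dimensional constant, $R\in\D_j$ and $Q=3R$. Let $u,v$ be supported in $Q$, with $\|\E_{j-t}u\|_\infty\le1$ and $\av{|v|}_Q\le1$. Suppose that $\int_H|v|\le\eta|Q|$ for every slab $H$ of width $2^{j-\tau}$. Then
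\[
 |\langle V_ju,v\rangle|+|\langle V_jv,u\rangle|\lesssim(\eta+2^{-t/8})^{1/(2d)}|Q| .
\]
\end{prop}
\noindent This is related to the estimates behind the weak type theorem of Seeger \cite{See}, where the gain comes from bounded averages on cubes of a given size. Here $v$ may be very concentrated, as long as thin slabs carry little of its mass. The proof is in Appendix A.

\section{Dominating the sum over all scales}
The next proposition is our version of convex body domination. Its last two terms record the number of scales at which the bad parts act.

\begin{prop}\label{dom}
Let $U$ be a block of depth $t$, and let $\lambda\ge\lambda_*$. Then
\[
 |\Bf(\vec f,\vec g)|\lesssim\sum_{S\in\Ss}\Big(\lambda^2t^2\theta(U)^{1/3}\Lambda_S(\vec f,\vec g)+\Lambda_S(N_S\vec f,\vec g)+\Lambda_S(\vec f,N_S'\vec g)\Big).
\]
\end{prop}
\begin{proof}
Fix $S\in\Ss$ and an index $i$. In the coordinates of $S$, put
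\begin{equation}\label{uv}
 u=\one_{3S}f_i/\av{|f_i|}_{3S},\qquad v=\one_Sg_i/\av{|g_i|}_S ,
\end{equation}
so that $|u|\le F_S$ and $|v|\le G_S$. By \eqref{back}, it is enough to prove the scalar estimate
\begin{equation}\label{local}
 \Big|\sum_{R\in\Tr(S)}\Bf_R(u,v)\Big|\lesssim\lambda^2t^2\theta(U)^{1/3}|S|+\int N_S|u|+\int N_S'|v| .
\end{equation}
Let $\tilde u$ equal $\av u_I$ on each $I\in\Is_S$ and $u$ elsewhere. Then $|\tilde u|\le2^d\lambda$. Let $R\in\Tr(S)\cap\D_j$. The operator $U_j$ annihilates $(u-\tilde u)\one_I$ when $\ell(I)\le2^{j-t}$. Together with Lemma \ref{exc}(1) and \eqref{tree}, this gives
\begin{equation}\label{ptw}
 \sup_R|U_j(u-\tilde u)|\le\frac2{|R|}\int_{E_R}|u|,\qquad\sup_R|U_j\tilde u|\lesssim\av{|u|}_{3R}\lesssim1 .
\end{equation}
As $\av{|v|}_R\lesssim1$, we obtain
\[
 \sum_{R\in\Tr(S)}\Big(|\Bf_R(u-\tilde u,v)|+|\Bf_R(\tilde u,\one_{E'_R}v)|\Big)\lesssim\int N_S|u|+\int N_S'|v| .
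\]

It remains to treat
\[
 \sum_{R\in\Tr(S)}\Bf_R(\tilde u,\one_{R\setminus E_R'}v)=\int_Sv(y)\sum_{j\in J'(y)}U_j\tilde u(y)\dd y ,
\]
where $J'(y)$ is again an interval of integers. If $y\in I\in\Is_S'$, then every $j\in J'(y)$ satisfies $2^{j-t}>\ell(I)$. The corresponding functions $U_j\tilde u$ are constant on $I$, so the inner sum is bounded by $\inf_IU_\star\tilde u$. We have $\av{|v|}_I\le2^d\lambda$ for these cubes, and $|v|\le\lambda$ almost everywhere outside them. The integral is thus bounded by $2^d\lambda\int_SU_\star\tilde u$, and \eqref{maxL2} completes the proof of \eqref{local}.
\end{proof}

\section{Matrix weights and the general upper bound}
Let $W\in A_p$, and write
\[
 a=[W]_{A_p},\qquad b=[W]_{A_p}^{1/(p-1)},\qquad\mathcal A=ab^{1/p}.
\]
We use the standard properties of reducing matrices \cite{Gol,Rou}, combined with the sharp reverse H\"older inequality \cite{HPR}; see \cite[Section 6]{Lau}. There is $c_1>0$ such that every cube $Q$ has positive definite matrices $M_Q,M_Q'$ with $|M_QM_Q'|_{op}\lesssim a^{1/p}$ and
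\[
 \fint_Q|M_Q^{-1}W^{1/p}|_{op}^{p(1+c_1/a)}\lesssim1,\qquad\fint_Q|(M_Q')^{-1}W^{-1/p}|_{op}^{p'(1+c_1/b)}\lesssim1 .
\]
Insert these matrices, for the cube $Q^*$, into $W^{1/p}(y)W^{-1/p}(x)$. H\"older's inequality then gives, for a small constant $c>0$,
\begin{equation}\label{reduce}
 \Lambda_Q(\vec f,\vec g)\lesssim a^{1/p}|Q|\av{|W^{1/p}\vec f|^r}_{Q^*}^{1/r}\av{|W^{-1/p}\vec g|^s}_{Q^*}^{1/s},
\end{equation}
where $1/r=1/p+2c/b$ and $1/s=1/p'+2c/a$.

\begin{lem}\label{embed}
Let $(N_Q)$ be $\kappa$-admissible and $(N_Q')$ be $\kappa'$-admissible. Suppose that $|\{N_Q\ne0\}|\le\varepsilon|Q^*|$ and $|\{N'_Q\ne0\}|\le\varepsilon'|Q^*|$ for all $Q$. Under \eqref{normal},
\[
 \sum_Q\Lambda_Q\big(N_Q^{1/p}\vec f,(N_Q')^{1/p'}\vec g\big)\lesssim\mathcal A\,\frac{\varepsilon^{c/b}(\varepsilon')^{c/a}}{\kappa^{1/p}(\kappa')^{1/p'}} .
\]
In particular, $\sum_{S\in\Ss}\Lambda_S(\vec f,\vec g)\lesssim\mathcal A$.
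\end{lem}
\begin{proof}
We may assume that the families are finite. Put $\phi=|W^{1/p}\vec f|$, $\delta=c/b$ and $Z_Q=\sum_{\ell(R)\le\ell(Q)}N_R$. H\"older's inequality with the exponents $p$, $1/\delta$, $1/\delta$ gives
\[
 \av{(N_Q^{1/p}\phi)^r}_{Q^*}^{1/r}\le\av{\phi^pN_Qe^{-\kappa\delta pZ_Q}}_{Q^*}^{1/p}\,\av{e^{\kappa Z_Q}}_{Q^*}^\delta\,\varepsilon^\delta .
\]
List the cubes in order of increasing size. Then $Z_Q$ is at least the partial sum ending with $N_Q$, so at every point
\[
 \sum_QN_Qe^{-\kappa\delta pZ_Q}\le\int_0^\infty e^{-\kappa\delta pz}\dd z=\frac1{\kappa\delta p}.
\]
It follows that
\[
 \Big(\sum_Q|Q|\av{(N_Q^{1/p}\phi)^r}_{Q^*}^{p/r}\Big)^{1/p}\lesssim\varepsilon^{c/b}(b/\kappa)^{1/p}.
\]
The same argument for $\vec g$ gives $(\varepsilon')^{c/a}(a/\kappa')^{1/p'}$. We conclude by \eqref{reduce} and H\"older's inequality in $Q$. The last claim follows from Lemma \ref{khas}.
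\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{general}]
Apply Proposition \ref{dom} to $\frac12U^t$ with $\lambda=\lambda_*2^{\alpha t/24}$. By \eqref{decay}, the first term contributes at most $C\mathcal At^22^{-\alpha t/12}$. By Lemmas \ref{exc} and \ref{khas}, the families $(E_R)$ and $(E_R')$ are $\kappa$-admissible with
\[
 \kappa\gtrsim t^{-1}\log\big(1+\lambda/(Ct)\big)\gtrsim1 .
\]
So are $(N_S)$ and $(N_S')$, because $\ell(R)\le\ell(S)$ for $R\in\Tr(S)$. Moreover,
\[
 N_S\lesssim t^{1/p'}N_S^{1/p},\qquad N_S'\lesssim t^{1/p}(N_S')^{1/p'},
\]
and their supports have relative measure at most $n/\lambda$. We pair each of these families with $(\one_{S^*})_{S\in\Ss}$ in Lemma \ref{embed}. For some $c_2>0$ this gives
\begin{equation}\label{tbound}
 \|U^t\|_{p,W}\lesssim\mathcal A\big(t^22^{-\alpha t/12}+t^{1/p'}2^{-c_2t/b}+t^{1/p}2^{-c_2t/a}\big).
\end{equation}
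Summing over $t=1,2,4,\dots$, we get
\[
 \|T\|_{p,W}\lesssim\mathcal A\,(b^{1/p'}+a^{1/p})=2[W]_{A_p}^{1+\frac1{p(p-1)}+\frac1p}=2[W]_{A_p}^{p'} .\qedhere
\]
\end{proof}

For later use, note that the choice $\lambda=\lambda_*$ in Proposition \ref{dom} gives
\begin{equation}\label{crude}
 \|U\|_{p,W}\lesssim t^2\mathcal A\qquad\text{for every block $U$ of depth $t$.}
\end{equation}

\section{Homogeneous kernels}
In this section $p=2$, so that $\mathcal A=[W]_{A_2}^{3/2}$, and the kernels are those of \eqref{homker}. Our goal is the estimate
\begin{equation}\label{goal}
 \|U^t\|_{2,W}\lesssim\mathcal A\log^{3/2}(2t).
\end{equation}
By \eqref{crude}, we may assume that $t$ is larger than any given constant.

The kernel of $\E_jT_j$ is $|R|^{-1}\int_{R-x}K_j$ for $y\in R\in\D_j$. It is Lipschitz in $x$ with constant $C2^{-j(d+1)}$. Hence
\begin{equation}\label{smallker}
 \text{the kernel of }\E_jU_j^t=\E_jT_j(\E_{j-t}-\E_{j-t/2})\text{ is }O(2^{-t/2}2^{-jd}).
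\end{equation}
By \eqref{crude}, this part of $U^t$ contributes $O(t^22^{-t/2}\mathcal A)$. We are left with the family $V$ of \eqref{Vdef}. It is a bounded multiple of a block of depth $t$, and it satisfies $\E_jV_j=0$ and $\theta(V)\lesssim2^{-\alpha t/2}$. From now on $\Bf_R$ denotes the form \eqref{form} for $V$, restricted to finitely many scales.

Call $R\in\Tr(S)\cap\D_j$ heavy if, in the coordinates of $S$,
\[
 \max_i\sup_R\frac{|V_jf_i|}{\av{|f_i|}_{3S}}>t^{-2},
\]
and let $\Cs$ be the finite family of heavy cubes.

\begin{lem}\label{light}
We have $\sum_{R\in\Cs,\,R\subset Q}|R|\lesssim t^6|Q|$ for all $Q\in\D$, and
\[
 \Big|\sum_{R\subset Q_0,\,R\notin\Cs}\Bf_R(\vec f,\vec g)\Big|\lesssim\mathcal A .
\]
\end{lem}
\begin{proof}
Fix $S$ and $i$. Let $u,v,\tilde u$ be as in the proof of Proposition \ref{dom}, with $\lambda=\lambda_*$, and put $\pi_R=|E_R|/|R|\le3^d$. By \eqref{ptw},
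\begin{equation}\label{Vsplit}
 |V_ju|\le|V_j\tilde u|+C\pi_R\qquad\text{on }R\in\Tr(S)\cap\D_j .
\end{equation}
For $Q\in\Tr(S)$, apply \eqref{square} to $\one_{3Q}\tilde u$ and use Lemma \ref{exc}(3). We find that
\[
 \sum_j\sum_{R\in\Tr(S)\cap\D_j,\,R\subset Q}|R|\sup_R|V_ju|^2\lesssim t^2|Q| .
\]
Thus the heavy cubes of $\Tr(S)$ inside $Q$ have total measure $O(t^6|Q|)$. Summing over the trees by \eqref{sparse} proves the first claim.

Let $h_j$ be the sum of $\one_RV_ju$ over $R\in(\Tr(S)\cap\D_j)\setminus\Cs$. Then $|h_j|\le t^{-2}$. On such a cube \eqref{Vsplit} gives $|h_j|^2\le|V_j\tilde u|^2+Ct^{-2}\pi_R$. By \eqref{square} and Lemma \ref{exc}(3),
\[
 \sum_j\|h_j\|_2^2\lesssim(t^22^{-\alpha t/2}+t^{-1})|S|\lesssim t^{-1}|S| .
\]
Since $\E_jh_j=0$ and $\E_{j-t}h_j=h_j$, the $h_j$ in each residue class modulo $t$ are martingale differences. By the inequalities of Doob and Cauchy--Schwarz, the function $h_\star=\sup_{j_1\le j_2}|\sum_{j=j_1}^{j_2}h_j|$ satisfies
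\[
 \|h_\star\|_2^2\lesssim t\sum_j\|h_j\|_2^2\lesssim|S| .
\]
On a stopping child $P\in\D_k$ of $S$, the function $h_j$ vanishes for $j\le k$ and is constant for $j\ge k+t$. Hence $\sup_Ph_\star\le\inf_Ph_\star+1$. Also $\av{|v|}_P\lesssim1$, and $|v|\lesssim1$ almost everywhere outside the stopping children. Therefore
\[
 \Big|\sum_{R\in\Tr(S)\setminus\Cs}\Bf_R(u,v)\Big|\le\int_Sh_\star|v|\lesssim\int_S(h_\star+1)\lesssim|S| .
\]
The second claim follows from \eqref{back} and Lemma \ref{embed}.
\end{proof}

\begin{prop}\label{heavy}
We have $\sum_{R\in\Cs}|\Bf_R(\vec f,\vec g)|\lesssim\mathcal A\log^{3/2}t$.
\end{prop}
\begin{proof}
By the three lattice theorem \cite{LN}, the cubes $3R$ with $R\in\D$ form a union of $3^d$ dyadic lattices. Fix one of them, and let $\Cs'$ consist of its cubes $3R$ with $R\in\Cs$. We run the construction of Section 2 anew in this lattice, with $Q^*=Q$ and with the maximal cubes of $\Cs'$ as top cubes. For the rest of the proof, the notation of Section 2 refers to this construction. Lemma \ref{light} gives
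\begin{equation}\label{pack}
 \sum_{Q\in\Cs'\cap\Tr(S)}|Q|\lesssim t^6|S|,\qquad S\in\Ss .
\end{equation}

Let $m=\lceil18d\log_2t\rceil$, so that $m\le\tau/4$ for large $t$. For $x\in Q$, let $Q_k(x)$ be the dyadic subcube of $Q$ of side length $2^{-k}\ell(Q)$ that contains $x$. We say that $x$ is flat for $Q$ if $Q_m(x)$ and $Q$ belong to the same tree. Let $Y_Q$ be the set of such points, and put
\[
 \beta_Q(x)\coloneqq\#\{0\le k\le\tau-m: x\text{ is flat for }Q_k(x)\}.
\]

\textbf{Step 1: many flat scales give little mass on slabs.} We claim that for $Q\in\Tr(S)$ and every slab $H$ of width $\ell_0\coloneqq2^{-\tau}\ell(Q)$,
\begin{equation}\label{branch}
 \int_{H\cap Y_Q}2^{\beta_Q/2}(F_S+G_S)\lesssim2^{-m}|Q| .
\end{equation}
Let $\nu$ be the measure whose density is one of the $2n$ summands of $F_S+G_S$. For a dyadic $P\subset Q$ and $x\in P$, let $\beta^P(x)$ count the dyadic cubes $P'$ such that $x\in P'\subset P$, $\ell(P')\ge2^m\ell_0$ and $x$ is flat for $P'$. Thus $\beta^Q=\beta_Q$.

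Suppose that $P\in\Tr(S')$ and $\ell(P)>\ell_0$. Subdivide $P$ until reaching either a stopping child of $S'$ or a cube of side length $\ell_0$. Call the resulting cubes the leaves of $P$. On a leaf $P'$ that lies $D$ generations below $P$ we have
\begin{equation}\label{betarec}
 \beta^P\le(D-m+1)_++\beta^{P'} .
\end{equation}
The density of $\nu$ is a coordinate chosen at $S$, but \eqref{alldir} controls it in the tree of $S'$ as well. Hence $\nu(P')\lesssim2^{-Dd}|P|\nu(S')/|S'|$. At most $C2^{D(d-1)}$ leaves of depth $D$ meet $H$, and so
\begin{equation}\label{deep}
 \sum_{\substack{P'\text{ leaf of depth }D\ge m\\ P'\cap H\ne\emptyset}}2^{(D-m+1)/2}\nu(P')\le C2^{-m}\frac{|P|}{|S'|}\nu(S').
\end{equation}
For large $t$ we have $C2^{-m}\le1/t$. We deduce that
\begin{equation}\label{induct}
 \int_{P\cap H}2^{\beta^P/2}\dd\nu\le(1+1/t)^k\nu(P)
\end{equation}
whenever $\ell(P)=2^k\ell_0$ and either $k=0$ or $P\in\Ss$. For $k=0$ this is trivial. For $k>0$ we have $S'=P$, and we apply \eqref{betarec} and the induction hypothesis to the leaves. Those of depth less than $m$ have total mass at most $\nu(P)$, and \eqref{deep} handles the others.

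The factor in \eqref{induct} is at most $e$, since $k\le\tau\le t$. Finally, $Y_Q$ is covered by the leaves of $Q$ of depth at least $m$. Combining \eqref{induct} with \eqref{betarec} and \eqref{deep} for $P=Q$, and using $\nu(S)=|S|$, we obtain \eqref{branch}.

\textbf{Step 2: few flat scales force many stopping cubes.} For $l\ge0$ put
\[
 e_l=2^{l+1}\log_2t,\qquad\lambda_l=2^{e_l}.
\]
Let $L$ be the largest index with $4de_L\le\tau/4$. For large $t$ we have $1\le L\lesssim\log t$, $e_L\eqsim t$ and $\lambda_0=t^2\geq\lambda_*$. Define $Y_Q^0=\emptyset$ and
\[
 Y_Q^l\coloneqq\{x\in Y_Q:\beta_Q(x)\le4de_l\},\qquad1\le l\le L .
\]
We claim that
\begin{equation}\label{count}
 \sum_{\ell(P)\le\ell(Q)}\one_{Y_P^l}\lesssim\frac{me_l}t\sum_{S\in\Ss,\ \ell(S)\le\ell(Q)}\one_S .
\end{equation}
Fix $x$ and go down the chain of cubes $P\ni x$ with $\ell(P)\le\ell(Q)$. Mark $P$ if $x\in Y_P^l$. Cover the marked cubes greedily by disjoint runs of $\tau-m+1$ consecutive cubes, each starting at a marked cube. In each run, $x$ is flat for at most $4de_l\le\tau/4$ cubes. The run therefore has at most $4de_l$ marked cubes, and at least $\tau/2$ cubes for which $x$ is not flat. Each cube of the latter kind is followed within $m$ generations by a stopping cube containing $x$, and each stopping cube arises in this way at most $m$ times. This proves \eqref{count}.

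By \eqref{count} and Lemma \ref{khas}, the family $(Y_Q^l)_Q$ is admissible with a parameter
\begin{equation}\label{kappaY}
 \kappa_l'\eqsim t/(me_l).
\end{equation}
Since $t/\lambda_l\le\lambda_l^{-1/2}$, Lemmas \ref{exc} and \ref{khas} show that $(E_Q(\lambda_l))_Q$ and $(E_Q'(\lambda_l))_Q$ are admissible with a parameter
\begin{equation}\label{kappaE}
 \kappa_l\eqsim e_l/t .
\end{equation}

\textbf{Step 3: splitting a single scale.} Let $Q=3R\in\Cs'\cap\Tr(S)$ with $R\in\D_j$, let $A,A'\subset Q$, and let $0\le l\le L$. Suppose that
\begin{equation}\label{smallpair}
 A\cap E_Q(\lambda_l)=\emptyset\quad\text{and}\quad A'\subset Y_Q\setminus Y_Q^l .
\end{equation}
The averages of $\one_AF_S$ over the cubes $Q_t(x)$ are at most $\lambda_l$. Each of these cubes is a union of $3^d$ cubes of the original generation $\D_{j-t}$, so $\E_{j-t}(\one_AF_S)\le3^d\lambda_l$ in the original lattice. By \eqref{branch}, the integral of $\one_{A'}G_S$ over a slab of width $2^{j-\tau}$ is at most $C\eta_l|Q|$, where $\eta_0=2^{-m}$ and $\eta_l=2^{-m}\lambda_l^{-2d}$ for $l\ge1$. Our parameters satisfy $\lambda_l(\eta_l+2^{-t/8})^{1/(2d)}\lesssim t^{-7}$. Proposition \ref{slab}, applied to each coordinate, and \eqref{back} now give
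\begin{equation}\label{small}
 |\Bf_R(\one_A\vec f,\one_{A'}\vec g)|\lesssim t^{-7}\frac{|Q|}{|S|}\Lambda_S(\vec f,\vec g).
\end{equation}
The cutoff in \eqref{form} does no harm, since only absolute values entered the hypotheses. By symmetry, \eqref{small} also holds if $A'\cap E'_Q(\lambda_l)=\emptyset$ and $A\subset Y_Q\setminus Y_Q^l$. For all other pairs of sets we use the size bound
\[
 |\Bf_R(\one_A\vec f,\one_{A'}\vec g)|\lesssim\Lambda_Q(\one_A\vec f,\one_{A'}\vec g).
\]

First remove the parts of $\vec f$ and $\vec g$ out of $Y_Q$. Write $E^l=E_Q(\lambda_l)$ and $E^{-1}=Q$, and similarly $E'^{\,l}$. Split $\one_{Y_Q}\vec f$ over the layers $E^{l-1}\setminus E^l$, $0\le l\le L$, and the set $E^L$. Against the $l$th layer, split $\one_{Y_Q}\vec g$ over $Y_Q^l$ and $Y_Q\setminus Y_Q^l$; the second part satisfies \eqref{smallpair}. For the part of $\vec f$ on $E^L$, repeat this with the roles of the functions exchanged. The result is
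\begin{align*}
 |\Bf_R(\vec f,\vec g)|\lesssim{}&\Lambda_Q(\one_{Q\setminus Y_Q}\vec f,\vec g)+\Lambda_Q(\vec f,\one_{Q\setminus Y_Q}\vec g)+t^{-6}\frac{|Q|}{|S|}\Lambda_S(\vec f,\vec g)\\
 &+\Lambda_Q(\one_{E^L}\vec f,\one_{E'^{\,L}}\vec g)\\
 &+\sum_{l=1}^L\Big(\Lambda_Q(\one_{E^{l-1}}\vec f,\one_{Y_Q^l}\vec g)+\Lambda_Q(\one_{Y_Q^l}\vec f,\one_{E'^{\,l-1}}\vec g)\Big).
\end{align*}

\textbf{Step 4: summation over $Q\in\Cs'$.} A point lies in $Q\setminus Y_Q$ for at most $m$ cubes of each tree. By \eqref{tree} and \eqref{back},
\[
 \sum_{Q\in\Tr(S)}\Lambda_Q(\one_{Q\setminus Y_Q}\vec f,\vec g)\lesssim\sum_i\av{|g_i|}_S\sum_{Q\in\Tr(S)}\int_{Q\setminus Y_Q}|f_i|\lesssim m\Lambda_S(\vec f,\vec g).
\]
The second term is symmetric, and \eqref{pack} applies to the third. The first line thus contributes $O(m\mathcal A)$. By \eqref{kappaE} and Lemma \ref{embed}, the second line contributes $O(\mathcal A/\kappa_L)=O(\mathcal A)$. In the third line the parameters \eqref{kappaY} and \eqref{kappaE} compensate each other: by Lemma \ref{embed}, each $l$ contributes at most
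\[
 C\mathcal A\,(\kappa_{l-1}\kappa_l')^{-1/2}\eqsim\mathcal A\Big(\frac t{e_l}\cdot\frac{me_l}t\Big)^{1/2}=\mathcal A\,m^{1/2}.
\]
As $L,m\lesssim\log t$, the proposition follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{homog}]
Assume $\|\Omega\|_\infty\le1$. Lemma \ref{light} and Proposition \ref{heavy} prove \eqref{goal}. We use it for the dyadic $t\le[W]_{A_2}^2$. For larger $t$ we use \eqref{tbound}, where now $t/a=t/b\ge\sqrt t$, so that these terms add up to $O(\mathcal A)$. Hence
\[
 \|T\|_{2,W}\lesssim\mathcal A\log^{5/2}(e+[W]_{A_2}).
\]
The function $\one_{(r_1,r_2)}(r)$ differs from a sum of consecutive $\varphi(2^{-j}r)$ only where $r\eqsim r_1$ or $r\eqsim r_2$. The resulting error is controlled by the Christ--Goldberg maximal function $\sup_{Q\ni y}\av{|W^{1/2}(y)\vec f|}_Q$. Its $L^2$ norm is at most $C[W]_{A_2}\|\vec f\|_{L^2(W)}$ by \cite{IM}.
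\end{proof}

\section{Lower bounds}
\begin{proof}[Proof of the lower bound in Theorem \ref{homog}]
By \cite{DPTV}, for every large $q$ there is a real $2\times2$ weight on $\R$ with $[W]_{A_2}\lesssim q$ for which the Hilbert transform has norm at least $cq^{3/2}$. Regard it as a weight on $\R^d$ depending on $x_1$, and add an identity block if $n>2$. For $\Omega(z/|z|)=z_1/|z|$, the operator $T^W_{\Omega,\star}$ dominates a multiple of the weighted first Riesz transform. Dilating the variables $x_2,\dots,x_d$, we see that the multipliers
\[
 -i\xi_1\big(\xi_1^2+\varepsilon^2(\xi_2^2+\dots+\xi_d^2)\big)^{-1/2},\qquad\varepsilon>0,
\]
all have the same norm on $L^2(W)$. As $\varepsilon\to0$, they converge strongly on unweighted $L^2$ to the Hilbert transform in $x_1$. By Fatou's lemma, their common norm is at least $cq^{3/2}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{general}]
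For every integer $L\ge10$ we construct finitely many kernels satisfying \eqref{DHLclass} up to a fixed constant factor, and a weight $w$, such that
\begin{equation}\label{target}
 [w]_{A_p}\lesssim L^{p-1},\qquad\Big\|\sum_jT_j\Big\|_{L^p(w)\to L^p(w)}\gtrsim L^p .
\end{equation}
This is enough. After dyadic dilations, the examples for different $L$ occupy disjoint intervals of scales and form a single family. The characteristics tend to infinity because of the upper bound. We start with $d=1$, and put $B=2^L$ and $M=\lceil L^{p-1}\rceil+2$.

\textbf{The kernels.} Let $(\rho_i)_{0\le i<B/2}$ be the Rudin--Shapiro signs \cite{Rud}, so that $\sup_{|\zeta|=1}|\sum_i\rho_i\zeta^i|\lesssim\sqrt B$. We call the intervals $[i/B,(i+1)/B)$ cells. Let $\epsilon_0$ be the $1$-periodic function equal to $\rho_i$ on cell number $2i$ and to $-\rho_i$ on cell number $2i+1$. Let $\epsilon$ be its convolution with a smooth probability density supported in $(-\frac1{8B},\frac1{8B})$. Then $\widehat\epsilon(0)=0$ and
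\[
 |\widehat\epsilon(l)|\lesssim\sqrt B\min\{B^{-1},|l|^{-1}\}\le(B|l|)^{-1/4},\qquad l\ne0 .
\]
Let $\psi$ be the convolution of $\one_{[1/8,3/16]}$ with a smooth probability density supported in $(-\frac1{64},\frac1{64})$. Then $\psi=1$ on $[\frac9{64},\frac{11}{64}]$, and $\widehat\psi(\xi)=\int\psi(z)e^{-2\pi iz\xi}\dd z$ vanishes on $16\Z\setminus\{0\}$. For $7\le s<L$, the function $\psi_s(z)=\psi(z)\epsilon(2^sz+\frac14)$ therefore has integral zero, and
\[
 |\widehat{\psi_s}(\xi)|\lesssim\sum_{l\ne0}|2^sl|^{-1/4}(1+|\xi-2^sl|)^{-3}\lesssim(1+|\xi|)^{-1/4}.
\]
Hence the kernels
\[
 K_j(z)=2^{-j}\psi_s(2^{-j}z)=2^{-j}\psi(2^{-j}z)\,\epsilon(B^kz+\tfrac14),\qquad j=s-kL,
\]
with $7\le s<L$ and $1\le k\le M-2$, satisfy \eqref{DHLclass} with $\alpha=\frac14$, up to a constant factor. Let $T^{(k)}$ be the sum of the corresponding operators over $s$.

\textbf{The weight.} Let $\Gamma$ be the set of $x\in[\frac12,\frac34)+\Z$ with $\epsilon_0(x)=1$. It is a periodic union of cells and has density $\frac18$. Put
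\[
 \sigma_0(x)=L+\dist(x,\tfrac14+\Z)^{-1+1/L}.
\]
Then $\int_0^1\sigma_0\eqsim L$ and $\av{\sigma_0}_I\lesssim L\inf_I\sigma_0$ for all intervals $I$. Thus $[\sigma_0^{1-p}]_{A_p}\lesssim L^{p-1}$. Define $1$-periodic weights by $w_0=1$ and
\[
 w_{i+1}(x)=\begin{cases}8\,w_i(Bx),&x\in\Gamma,\\ \sigma_0(x)^{1-p},&x\notin\Gamma,\end{cases}
\]
and let $w=w_M$. By induction, $\int_0^1w_i\le1+iL^{1-p}\le5$ and $\int_0^1w_i^{1-p'}\lesssim L$ for $i\le M$. Within distance $\frac18$ of $\Z$ we have $w_i\le1$ and $w_i^{1-p'}\le L+8$. Therefore
\begin{equation}\label{endpoint}
 \av{w_i}_I\lesssim1,\qquad\av{w_i^{1-p'}}_I\lesssim L\qquad\text{if $I$ has an endpoint in }\Z .
\end{equation}

Consider the $A_p$ product of $w_{i+1}$ on an arbitrary interval $I$. If $I$ lies in one cell of $\Gamma$, it is at most $[w_i]_{A_p}$. If $I$ misses $\Gamma$, it is at most $[\sigma_0^{1-p}]_{A_p}$. Otherwise $I$ contains a point at distance at least $\frac14$ from $\frac14+\Z$, so $\av{\sigma_0}_I\lesssim L$. In this case \eqref{endpoint} also applies, after rescaling, to the intersection of $I$ with each cell of $\Gamma$. We get $\av{w_{i+1}}_I\lesssim1$ and $\av{w_{i+1}^{1-p'}}_I\lesssim L$. Altogether $[w_{i+1}]_{A_p}\le\max\{[w_i]_{A_p},CL^{p-1}\}$, which proves the first half of \eqref{target}.

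\textbf{The test function.} Let $\Gamma_k=\{x\in[0,1):B^ix\in\Gamma\text{ for }0\le i<k\}$. Then $|\Gamma_k|=8^{-k}$ and $w(\Gamma_M)=1$. For $k<M$ we have $w(x)=8^k\sigma_0(B^kx)^{1-p}$ on $\Gamma_k\setminus\Gamma_{k+1}$. Let $u$ be the restriction of $\sigma_0$ to $\{\dist(x,\frac14+\Z)<\frac1{8B}\}$, divided by its integral over a period. This integral is at least $2L(8B)^{-1/L}\gtrsim L$. The functions
\[
 u_k(x)=\one_{\Gamma_k}(x)\,u(B^kx),\qquad1\le k\le M-2,
\]
are supported in the disjoint sets $\Gamma_k\setminus\Gamma_{k+1}$, and $\|u_k\|_{L^p(w)}^p\lesssim L^{1-p}$. Thus $\|\sum_k\pm u_k\|_{L^p(w)}\lesssim1$ for every choice of signs.

Let $y\in\Gamma_M$. The point $B^ky$ lies in a cell of $\Gamma$, at relative position in $[\frac12,\frac34)$ because $B^{k+1}y\in\Gamma$. If $u_k(x)\ne0$, then $B^k(y-x)+\frac14$ differs from $B^ky$ by less than $\frac1{8B}$ modulo $1$. So $\epsilon$ equals $1$ at this point, and for $j=s-kL$,
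\[
 K_j*u_k(y)=2^{-j}\int\psi(2^{-j}(y-x))u_k(x)\dd x\ge0 .
\]
Suppose in addition that $B^{k-1}y\in[\frac58,\frac34)+\Z$, which holds on half of $\Gamma_M$. Then $y-2^j[\frac9{64},\frac{11}{64}]$ lies in the third quarter of the dyadic interval of length $B^{1-k}$ containing $y$. Exactly one cell of each pair has $\epsilon_0=1$, so $y-2^j[\frac9{64},\frac{11}{64}]$ contains at least $2^{s-7}$ of the intervals of length $B^{-k}$ that make up $\Gamma_k$. Each of them carries the mass $B^{-k}$ of $u_k$, and hence $K_j*u_k(y)\ge2^{-7}$. Summing over $s$ and $k$ gives
\[
 \int_{\Gamma_M}\sum_{k=1}^{M-2}T^{(k)}u_k\,w\ge2^{-8}(L-7)(M-2)\gtrsim L^p .
\]
With independent random signs $\varsigma_k$, the left side is the expectation of
\[
 \int_{\Gamma_M}\Big(\sum_k\varsigma_kT^{(k)}\Big)\Big(\sum_k\varsigma_ku_k\Big)w .
\]
Since $w(\Gamma_M)=1$, the operator $\sum_k\varsigma_kT^{(k)}$ satisfies \eqref{target} for some choice of signs.

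For $d\ge2$, multiply $K_j(z_1)$ by $\prod_{i=2}^d2^{-j}\chi(2^{-j}z_i)$, where $\chi\in C_c^\infty(-\frac14,\frac14)$ has integral one. This preserves \eqref{DHLclass} up to a constant factor. Use the weight $w(x_1)$ and the test functions $u_k\otimes\one_{[-1,2]^{d-1}}$. On $\Gamma_M\times[0,1]^{d-1}$ the computation above is unchanged.
\end{proof}

\appendix
\section{Proof of Proposition \ref{slab}}
We compose $d$ averages along lines to obtain a smoothing operator. This device comes from the work of Christ and Rubio de Francia \cite{CR} and Tao \cite{Tao} on weak type bounds.

By scaling, assume that $j=0$. We may replace $u$ by $\E_{-t}u$, so that $|u|\le1$. By \eqref{smallker}, replacing $V_0$ by $U_0^t$ costs $O(2^{-t/2})$. The adjoint of $U_0^t$ has the same form with $\Omega$ reflected, so it suffices to estimate $\langle U_0^tu,v\rangle$.

Let $\delta=2^{-t/4}$, and let $\phi_\delta$ be a standard non-negative mollifier supported in the ball of radius $\delta$. The kernel $K_0*\phi_\delta$ has Lipschitz constant $O(1/\delta)$, so its contribution to \eqref{blocks} has a kernel of size $O(2^{-t/4})$. We are left with two terms, one for each $k\in\{-t,-t/2\}$, of the form
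\[
 \langle K_0*u_1,\E_kv\rangle,\qquad u_1=u_0-\phi_\delta*u_0,\qquad u_0=\E_ku .
\]
The measure $\mathrm d\mu=|\E_kv|\dd y$ is supported in $Q$ and has mass $O(1)$. For large $t$ we have $\sqrt d\,2^{-t/2}\le\omega\coloneqq2^{-\tau-1}$. Hence $\mu(H)\lesssim\eta$ for every slab $H$ of width $\omega$.

Put $\chi(r)=\varphi(r)/r$, and define uniformly bounded operators $X_y\colon L^2(\R^d)\to L^2(S^{d-1})$ by
\[
 X_yh(\vartheta)=\int_0^\infty h(y+r\vartheta)\chi(r)\dd r .
\]
In polar coordinates, $|K_0*u_1(y)|\lesssim\|X_yu_1\|_{L^2(S^{d-1})}$. Let $P_y=X_y^*X_y$ and $P=\int P_y\dd\mu(y)$. The operator $P$ is positive semidefinite, and $\|u_1\|_1+\|u_1\|_2\lesssim1$. The Cauchy--Schwarz inequality and the spectral theorem give
\begin{equation}\label{spectral}
 |\langle K_0*u_1,\E_kv\rangle|\lesssim\langle Pu_1,u_1\rangle^{1/2}\lesssim\langle P^du_1,u_1\rangle^{1/(2d)}\lesssim\|P^du_1\|_\infty^{1/(2d)} .
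\end{equation}

A direct computation shows that
\[
 P_yh(x)=\int_0^\infty h\big(y+s(x-y)\big)\Psi(x-y,s)\dd s,\qquad\Psi(z,s)=|z|^{2-d}\chi(|z|)\chi(s|z|),
\]
where $\Psi\in C_c^\infty(\R^d\times(0,\infty))$. In the composition $P_{y_1}\cdots P_{y_d}h(x)$, the function $h$ is evaluated at $x_d$, where $x_0=x$ and $x_i=y_i+s_i(x_{i-1}-y_i)$. Explicitly,
\[
 x_d=x+\mathsf M\zeta,\qquad\zeta_i=(1-s_i)s_{i+1}\cdots s_d,
\]
where $\mathsf M$ is the matrix with columns $y_i-x$. The map $s\mapsto\zeta$ is triangular, and it is a diffeomorphism of $(0,\infty)^d$ onto an open set. Consequently
\[
 P_{y_1}\cdots P_{y_d}h(x)=\int_{\R^d}h(x+\mathsf M\zeta)\Phi(\zeta)\dd\zeta .
\]
Here $\Phi$ depends on $x,y_1,\dots,y_d$, but it is supported in a fixed compact set and bounded in $C^1$. It vanishes unless $|x-y_1|\le1$, so we may assume that the entries of $\mathsf M$ are bounded. For $h=u_1$ the integral is always $O(1)$. If $\mathsf M$ is invertible, a translation in $\zeta$ bounds it by
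\[
 \sup_{|z|\le\delta}\int|\Phi(\zeta)-\Phi(\zeta+\mathsf M^{-1}z)|\dd\zeta\lesssim\frac\delta{|\det\mathsf M|}.
\]

Now $|\det\mathsf M|$ is the product over $i$ of the distances from $y_i$ to the affine span of $x,y_1,\dots,y_{i-1}$. Each of these spans lies in a hyperplane. For fixed $x$, the tuples for which one of the distances is at most $\omega$ therefore have $\mu^{\otimes d}$-measure $O(\eta)$. It follows that
\[
 \|P^du_1\|_\infty\lesssim\eta+\delta\omega^{-d}\lesssim\eta+2^{-t/8},
\]
and \eqref{spectral} finishes the proof.\qed

\begin{thebibliography}{99}
\bibitem{BRS} D. Beltran, J. Roos and A. Seeger, \emph{Multi-scale sparse domination}, Mem. Amer. Math. Soc. 298 (2024).

\bibitem{CR} M. Christ and J. L. Rubio de Francia, \emph{Weak type $(1,1)$ bounds for rough operators, II}, Invent. Math. 93 (1988), 225--237.

\bibitem{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou, \emph{A sparse domination principle for rough singular integrals}, Anal. PDE 10 (2017), 1255--1284.

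\bibitem{CIM} D. Cruz-Uribe, J. Isralowitz and K. Moen, \emph{Two weight bump conditions for matrix weights}, Integral Equations Operator Theory 90 (2018), Paper No. 36.

\bibitem{DHL} F. Di Plinio, T. Hyt\"onen and K. Li, \emph{Sparse bounds for maximal rough singular integrals via the Fourier transform}, Ann. Inst. Fourier 70 (2020), 1871--1902.

\bibitem{DPTV} K. Domelevo, S. Petermichl, S. Treil and A. Volberg, \emph{The matrix $A_2$ conjecture fails, i.e.\ $3/2>1$}, arXiv:2402.06961.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.

\bibitem{Gol} M. Goldberg, \emph{Matrix $A_p$ weights via maximal functions}, Pacific J. Math. 211 (2003), 201--220.

\bibitem{Hyt} T. Hyt\"onen, \emph{Some remarks on convex body domination}, arXiv preprint, 2023.

\bibitem{HPR} T. Hyt\"onen, C. P\'erez and E. Rela, \emph{Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type}, J. Funct. Anal. 263 (2012), 3883--3899.

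\bibitem{HRT} T. Hyt\"onen, L. Roncal and O. Tapiola, \emph{Quantitative weighted estimates for rough homogeneous singular integrals}, Israel J. Math. 218 (2017), 133--164.

\bibitem{IM} J. Isralowitz and K. Moen, \emph{Matrix weighted Poincar\'e inequalities and applications to degenerate elliptic systems}, Indiana Univ. Math. J. 68 (2019), 1327--1377.

\bibitem{JQWX} Y. Jiao, X. Quan, L. Wu and G. Xie, \emph{On the matrix $A_p$ conjecture}, arXiv:2609.14584.

\bibitem{Kha} R. Z. Khas'minskii, \emph{On positive solutions of the equation $\mathfrak Au+Vu=0$}, Theory Probab. Appl. 4 (1959), 309--318.

\bibitem{Lau} A. Laukkarinen, \emph{Convex body domination for a class of multi-scale operators}, arXiv preprint, 2023.

\bibitem{LL} A. Laukkarinen and E. Lorist, \emph{Sparse domination implies convex body domination}, arXiv:2608.24802.

\bibitem{LN} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019), 225--265.

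\bibitem{MR} P. A. Muller and I. P. Rivera-R\'ios, \emph{Quantitative matrix weighted estimates for certain singular integral operators}, J. Math. Anal. Appl. 509 (2022).

\bibitem{NPTV} F. Nazarov, S. Petermichl, S. Treil and A. Volberg, \emph{Convex body domination and weighted estimates with matrix weights}, Adv. Math. 318 (2017), 279--306.

\bibitem{Rou} S. Roudenko, \emph{Matrix-weighted Besov spaces}, Trans. Amer. Math. Soc. 355 (2003), 273--314.

\bibitem{Rud} W. Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. 10 (1959), 855--859.

\bibitem{See} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. 9 (1996), 95--105.

\bibitem{Tao} T. Tao, \emph{The weak-type $(1,1)$ of $L\log L$ homogeneous convolution operators}, Indiana Univ. Math. J. 48 (1999), 1547--1584.

\bibitem{Wu} Y. Wu, \emph{Sparse bounds for maximal rough singular integrals}, arXiv:2609.03751.
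\end{thebibliography}

\end{document}
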